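# Transport in Channels and Films with Strongly Rough Surfaces. Exact Mean Free Paths of Quantized Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the mean free paths of quantized ballistic particles in thick channels and films whose random hard walls have any bounded height and any shape. Neither perturbation theory nor a transport equation is used. The correlation function of the weak-roughness theory is replaced by one complex length $a$, the effective displacement of the walls, which is defined by a diffusion problem near a single wall. At large thickness $L$ the mean free path on level $j$ is $\mathcal L_j=kL^3/(2\pi^2j^2|\mathrm{Im}\,a|)$, where $k$ is the momentum. We prove that these lengths govern the energy-averaged transmission amplitudes, and that they give a lower bound on the conductance. The results cover all low levels in channels and in films with an arbitrary lateral period, and the lowest level in films that are random in both directions. For weak roughness the golden rule is recovered.

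## I. Introduction

In a clean film, particles lose their momentum only at the walls. When the motion across the film is quantized, each level has its own mean free path, and the lowest levels carry most of the current. Meyerovich and Stepaniants [1] expressed the transport coefficients of such a film through the correlation function of the surface inhomogeneities. Their calculation uses a transport equation and requires the height of the inhomogeneities to be small compared with their lateral size.

Weak roughness is also assumed in the earlier theories [2–4] and in the later development of this approach [5,6]. For small and smooth inhomogeneities, mode coupling in a channel has been derived rigorously [7]. Large slopes and heights have been treated by approximate equations for the averaged Green function [8,9], and numerically [10]. We know of no controlled result for the mean free paths at arbitrary roughness. In Ref. [6] strong roughness is set aside on the grounds that the mean free path should then be limited by the distance between the walls.

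A single rough wall, however, reflects grazing waves almost specularly and can be assigned an effective impedance [11]. If successive reflections were independent, one would get $\mathcal L_j\propto L^3/j^2$ for any roughness. This argument is not a derivation. A scattered wave cannot leave the film, and it returns to the walls a number of times of order $L^2$ during the lifetime of the lowest level. For periodic walls all these returns are coherent.

Below we derive the $L^3/j^2$ law, with its exact coefficient, from the Schrödinger equation of the closed film. We solve the problem at imaginary momentum, where scattered waves die out, and then continue the solution to real momenta.

Two ingredients come from other fields. Analyticity of scattering amplitudes has been used in this spirit for absorbing layers [12] and for the first mode of a multichannel Schrödinger operator [13]. Boundary-layer corrections at a random wall are taken from the theory of wall laws in hydrodynamics [14]. The main new step concerns the higher levels. Their amplitudes have no usable bound at complex momenta, but the determinant of the amplitudes of the lowest $J$ levels does.

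In the next Section we define the model and state the results. The problem is solved at imaginary momenta in Sec. III and continued to real momenta in Sec. IV. Section V deals with the conductance. Weak roughness is considered in the Appendix.

## II. Quantized States Between Arbitrary Walls

We set $\hbar=2m=1$. The film lies between the planes $x=0$ and $x=L$. Each wall, $\alpha=1,2$, is a closed solid set which contains its plane and rises above it by at most $h$. The wave function vanishes on the solid, in the $H^1_0$ sense, and is extended by zero inside it. Overhangs, fins and detached grains are allowed. The walls are random, do not change with $L$, and may be correlated with each other.

The current flows along $y$. The rough part occupies $0\le y\le Y$ and is joined to flat leads of thickness $L$. We consider three geometries:

- **(a)** A channel. Each wall is stationary and ergodic in $y$, and nothing depends on $z$.
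- **(b)** A film. Each wall is stationary and ergodic in $y$, and has an arbitrary fixed period $W$ in $z$.
- **(c)** A film with walls that are stationary and ergodic in $(y,z)$. We cut out a strip of width $W$, repeat it periodically, and let $W/L^6\to\infty$. In this geometry we treat only the lowest level.

Integrals over a cross-section use the measure $dx\,dz/W$, with norm $\|u(y)\|$. Angular brackets denote the average over the walls and over $z$.

Let $\mathbf q=(p,sp)=k(\cos\theta,\sin\theta)$ be the momentum on the lowest level, with $s=0$ in a channel. The direction $s$ is kept fixed. The level functions, the level energies, and the longitudinal momenta at the same energy and $q_z$ are

$$\varphi_j=\sqrt{2/L}\,\sin\frac{\pi jx}{L},\qquad E_j=\frac{\pi^2j^2}{L^2},\qquad p_j=\sqrt{p^2-\Delta_j},\quad \Delta_j=E_j-E_1. \tag{1}$$

For $\Psi=e^{ispz}u$ with $u$ periodic in $z$, the Schrödinger operator becomes

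$$A_p=-\nabla^2-2isp\,\partial_z-E_1-p^2. \tag{2}$$

The transmission amplitudes are given by its Green function [15]:

$$t_{ij}=-2i\sqrt{p_ip_j}\,G_{ij},\qquad G_{ij}=\big(\delta(y-Y)\varphi_i,\;A_p^{-1}\,\delta(y)\varphi_j\big). \tag{3}$$

We study the quantities

$$D_J=e^{-iY\sum_{j\le J}p_j}\det(t_{ij})_{i,j\le J},\qquad T_n=\sum_{i,j\le n}|t_{ij}|^2. \tag{4}$$

Here $D_J$ is the amplitude for $J$ fermions on the lowest levels to cross the sample and remain on these levels. For flat walls $D_J=1$. In geometry (c), $J=n=1$.

The amplitudes can be continued to $\mathrm{Im}\,p>0$, with $\mathrm{Im}\,p_j>0$, because

$$-\mathrm{Im}\frac{(u,A_pu)}{p}=\frac{\mathrm{Im}\,p}{|p|^2}\int\big(|\nabla u|^2-E_1|u|^2+|p|^2|u|^2\big). \tag{5}$$

Since $\int|\partial_xu|^2dx\ge E_1\int|u|^2dx$, this form is coercive. Hence $A_p^{-1}$ exists and is analytic in the upper half-plane.

Its boundary values are the physical ones. A lead mode with additional lateral momentum $Q$ has squared longitudinal momentum $p_j^2-2spQ-Q^2$. Whenever this is positive, it increases with $p>0$, so decaying modes become outgoing ones as $\mathrm{Im}\,p\to0$. Elimination of the leads gives an analytic Fredholm problem in a bounded region, and the limit exists for almost all real $p$.

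We now define the displacement of the walls. Take one infinite wall, measure $x$ from its plane, and set $p=i\kappa$ with $\kappa>0$. Let $v_\alpha$ be the bounded solution of

$$\nabla^2v_\alpha=2\kappa(\partial_y+s\partial_z)v_\alpha\ \text{ outside the solid},\qquad v_\alpha=x\ \text{ on the solid}. \tag{6}$$

This is the mean height at which a diffusing particle with a lateral drift first touches the wall. Therefore $0\le v_\alpha\le h$.

Above $x=h$, the Fourier component of $v_\alpha$ with wave vector $\mathbf Q$ varies as $e^{-\gamma(x-h)}$, where

$$\gamma^2=Q^2+2i\kappa(Q_y+sQ_z).$$

The mean value $a_\alpha(i\kappa)=\langle v_\alpha\rangle$ is thus independent of $x>h$. We put $a=a_1+a_2$ and $\tilde v_\alpha=v_\alpha-a_\alpha$.

By ergodicity, the spectral measure of $\tilde v_\alpha$ has no atom at $\mathbf Q=0$. Also $Q^2+|\gamma|^2\le3(\mathrm{Re}\,\gamma)^2$. Dominated convergence then gives

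$$\langle\tilde v_\alpha^2\rangle\to0,\qquad x^2\langle|\nabla\tilde v_\alpha|^2\rangle\to0\qquad(x\to\infty). \tag{7}$$

The local energy (Caccioppoli) inequality, applied to $x-v_\alpha$ near the wall and to $v_\alpha$ away from it, bounds the $H^1$ norm of $\tilde v_\alpha$ in every unit cube by a constant.

**Our results are as follows.** The function $a(i\kappa)$ has an analytic continuation $a(p)$ to $\mathrm{Im}\,p>0$, with $\mathrm{Im}(a/p)\le0$ and with boundary values at almost all real $p$. Let $L\to\infty$ with $Y/L^3\to\tau\in(0,\infty)$, and let $f(p)$ be integrable with compact support in $p>0$. Then for every fixed $J$, in probability,

$$\int fD_J\,dp\;\to\;\int f\exp\Big[-i\pi^2\tau\,\frac{a(p)}{p}\sum_{j\le J}j^2\Big]dp. \tag{8}$$

The squared modulus of the exponential is the product of the factors

$$P_j=\exp\Big(-\frac{Y}{\mathcal L_j\cos\theta}\Big),\qquad \mathcal L_j=\frac{kL^3}{2\pi^2j^2\,|\mathrm{Im}\,a|}, \tag{9}$$

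where $Y/L^3$ stands for its limit. For $f\ge0$ and every fixed $n$,

$$\liminf\Big\langle\int fT_n\,dp\Big\rangle\;\ge\;\int f\sum_{j\le n}P_j\,dp. \tag{10}$$

For $J=1$, Eq. (8) gives the exact shape of the part of a wave packet which arrives at the ballistic time of flight. For higher levels, $\mathcal L_j$ is the attenuation length added by the $j$-th fermion.

Below, $C$ denotes constants independent of $L$ and of the realization of the walls.

## III. Transmission at Imaginary Momenta

At $p=i\kappa$ the operator $A=-\nabla^2+2\kappa s\,\partial_z+\kappa^2-E_1$ is real. Its transpose $A^T$ has the opposite sign of $s$. We write $\kappa_j=(\kappa^2+\Delta_j)^{1/2}$ and $K=\sum_{j\le J}\kappa_j$.

We first show that no wall can make $J$ independent solutions jointly decay more slowly than the $J$ lowest free ones. Let

$$u_i=(A^T)^{-1}\delta(y-y_*)\varphi_i,\qquad i\le J,\quad y_*\ge Y,$$

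and let $u$ be any real combination of these functions. Multiply $A^Tu=0$ by $u$ and integrate up to a section $y<y_*$. The drift term drops out, and

$$\frac12\frac{d}{dy}\|u(y)\|^2=\int_{y'<y}\big(|\nabla u|^2+(\kappa^2-E_1)u^2\big)\;\ge\;\big(u(y),\Lambda u(y)\big). \tag{11}$$

Here $\Lambda=(\kappa^2-E_1-\partial_x^2-\partial_z^2)^{1/2}$ acts on the flat cross-section. The inequality follows by applying $\int_{-\infty}^y(g'^2+\lambda^2g^2)\ge\lambda g(y)^2$ to each eigenmode of $\Lambda$.

The $J$ lowest eigenvalues of $\Lambda$ are $\kappa_1,\dots,\kappa_J$ once $\Delta_J\le(2\pi/W)^2$. This holds at large $L$ in geometry (b), and no condition is needed in (a) or for $J=1$.

Let $V(y)$ be the volume spanned by $u_1(y),\dots,u_J(y)$, that is, the square root of their Gram determinant. By Eq. (11), $d\ln V/dy$ is at least the trace of $\Lambda$ over their span. By Ky Fan's minimum principle [16], this trace is at least $K$.

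At the source, $2\kappa\|u_i(y_*)\|^2\le(u_i,A^Tu_i)\le\|u_i(y_*)\|$. Therefore

$$V(y)\le(2\kappa)^{-J}e^{-K(y_*-y)}. \tag{12}$$

For $y_*=Y$ we have $G_{ij}=(u_i(0),\varphi_j)$, so $|\det G|\le V(0)$. Thus, for every $\kappa>0$,

$$|D_J(i\kappa)|\le\prod_{j\le J}\frac{\kappa_j}{\kappa}. \tag{13}$$

In the rest of this Section $\kappa$ is fixed and $L$ is large. Equation (11) also shows that $\|u(y)\|^2$ is increasing and convex. Consequently, for $y+1\le y_*$, the $H^1$ norm of $u$ in the region $y'<y$ is at most $C\|u(y+1)\|$.

**Approximate solutions.** Let $\omega_j=\pi j/(L-a)$, and let $\Phi_j=\sqrt{2/L}\,\sin\omega_j(x-a_1)$ be the level function between the displaced planes. Choose a smooth $\chi$ equal to 1 on $[0,1/4]$ and to 0 beyond $1/2$. Define

$$U_j=\Phi_j-B_1\tilde v_1(x,y,z)-B_2\tilde v_2(L-x,y,z), \tag{14}$$

$$B_1=\frac{\chi(x/L)\,\Phi_j}{x-a_1},\qquad B_2=\frac{\chi(1-x/L)\,\Phi_j}{L-a_2-x}.$$

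Near the first wall $U_j=B_1(x-v_1)$, and similarly near the second. So $U_j$ vanishes exactly on both walls. Define $\delta_j\ge0$ by $(\kappa_j+\delta_j)^2=\kappa^2-E_1+\omega_j^2$, which gives

$$\delta_j=\frac{\pi^2j^2a(i\kappa)}{\kappa L^3}\,[1+o(1)]. \tag{15}$$

Using Eq. (6), we find $A\big(e^{-(\kappa_j+\delta_j)y}U_j\big)=e^{-(\kappa_j+\delta_j)y}R_j$ outside the solid, with

$$R_j=\sum_\alpha\Big[(B_\alpha''+\omega_j^2B_\alpha)\tilde v_\alpha+2B_\alpha'\,\partial_x\tilde v_\alpha-2(\kappa_j+\delta_j-\kappa)B_\alpha\,\partial_y\tilde v_\alpha\Big]. \tag{16}$$

The coefficients satisfy

$$|B_\alpha|\le CL^{-3/2},\qquad |B_\alpha'|\le C(1+x)L^{-7/2},\qquad |B_\alpha''|\le CL^{-7/2},$$

where $x$ is measured from the corresponding plane. Both $\omega_j^2$ and $\kappa_j+\delta_j-\kappa$ are $O(L^{-2})$. By Eq. (7),

$$\langle\|R_j(y)\|^2\rangle\le\frac{C}{L^7}\sum_\alpha\int_0^L\big\langle\tilde v_\alpha^2+(1+x^2)|\nabla\tilde v_\alpha|^2\big\rangle dx=o(L^{-6}). \tag{17}$$

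In addition, for every realization, the $H^1$ norm of $U_j-\varphi_j$ on a unit interval of $y$ is at most $C/L$.

To join these functions to the leads, take a smooth $\eta(y)$ equal to 1 on $[0,Y]$ and to 0 outside $(-1,Y+1)$. Let $\bar y$ be the point of $[0,Y]$ nearest to $y$, and put

$$\psi_j=e^{-\kappa_jy-\delta_j\bar y}\big[\varphi_j+\eta\,(U_j-\varphi_j)\big]. \tag{18}$$

These functions obey the boundary conditions and are exact free solutions outside $(-1,Y+1)$. In geometry (c) we also multiply $U_j$ by a function of $z$ which vanishes near the seams and equals 1 beyond a unit distance from them.

For integer $m$, consider $A\psi_j$ as a functional on $H_0^1$ functions supported in $m-1\le y\le m+1$. Let $\rho_m$ be the sum over $j\le J$ of its norms, multiplied by $e^{\kappa_jm}$. There are three contributions:

- Inside the sample, $\langle\rho_m\rangle=o(L^{-3})$ by Eq. (17).
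- In the few intervals near the ends, $\psi_j$ differs from a free solution by a relative amount $O(1/L)$ in $H^1$, so $\rho_m=O(1/L)$.
- In geometry (c), the seams occupy a fraction $O(1/W)$ of the section and add $O(W^{-1/2})$ to each $\rho_m$.

Since $Y=O(L^3)$, in all three geometries

$$\sum_m\langle\rho_m\rangle\to0. \tag{19}$$

**Comparison with the exact solutions.** A small residual does not control an individual amplitude. The reason is that an admixture of a lower level grows, relative to level $j$, by $e^{(\kappa_j-\kappa_1)Y}$, which is exponentially large in $L$. Such admixtures cancel in a determinant.

Let $\vartheta_m(y)=\vartheta(y-m)$ be a smooth step rising from 0 at $m-1$ to 1 at $m$. Set $m_*=\lceil Y\rceil+2$ and $y_*=m_*+1$. For $-1\le m\le m_*$, define the smoothed Wronskian matrices

$$(Z_m)_{ij}=-\int u_i\,\big(\vartheta_m''\psi_j+2\vartheta_m'\,\partial_y\psi_j\big). \tag{20}$$

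The function $(\vartheta_m-\vartheta_{m+1})\psi_j$ has compact support to the left of the source of $u_i$. Green's identity therefore gives

$$(Z_{m+1}-Z_m)_{ij}=\big(u_i,\,(\vartheta_m-\vartheta_{m+1})A\psi_j\big).$$

Replace the columns of $Z_m$ by those of $Z_{m+1}$ one at a time. The difference $\det Z_{m+1}-\det Z_m$ becomes a sum of $J$ determinants, each with one column of residuals.

Every column is a linear functional evaluated on $u_1,\dots,u_J$. By the $H^1$ estimate that follows Eq. (13), the $j$-th functional is bounded by $Ce^{-\kappa_jm}\|u(m+2)\|$. For the column of residuals there is an extra factor $\rho_m$. Hadamard's inequality and Eq. (12) give

$$|\det Z_{m+1}-\det Z_m|\le C\rho_m\,e^{-Km}\,V(m+2)\le C\rho_m\,e^{-Ky_*}. \tag{21}$$

The determinants at the two ends are known exactly.

At $m=m_*$, the function $\psi_j$ is a free solution, so

$$(Z_{m_*})_{ij}=\big(u_i,A(\vartheta_{m_*}\psi_j)\big)=\delta_{ij}\,e^{-\kappa_jy_*-\delta_jY}.$$

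At $m=-1$, note that moving the source through the flat lead from $Y$ to $y_*$ multiplies $u_i$ in the region $y\le Y$ by $e^{-\kappa_i(y_*-Y)}$. The $\varphi_j$ component of $u_i$ in the left lead is thus $e^{-\kappa_i(y_*-Y)}G_{ij}e^{\kappa_jy}$. The integral (20) multiplies this coefficient by $2\kappa_j$, so $\det Z_{-1}=e^{-Ky_*}D_J$.

Summing Eq. (21) over $m$ gives $|D_J-e^{-Y\sum\delta_j}|\le C\sum_m\rho_m$. By Eqs. (15) and (19), with convergence in the mean,

$$D_J(i\kappa)\to\exp\Big[-\frac{\pi^2\tau\,a(i\kappa)}{\kappa}\sum_{j\le J}j^2\Big]. \tag{22}$$

## IV. Continuation to Real Momenta

To continue Eq. (22) we need a bound on $D_J$ which is uniform in $L$. We use the Phragmén–Lindelöf, Vitali, Fatou and Herglotz theorems in their standard forms [17].

Let $u=A_p^{-1}\delta(y)\sum_{j\le J}c_j\varphi_j$, and let $\hat u_j(y)$ be its component along $\varphi_j$. In each lead this component is a decaying exponential. Its contribution to the right side of Eq. (5) is $\beta_j|\hat u_j|^2$, evaluated at the end of the sample, where $\beta_j=\mathrm{Re}(p_j/p)>0$. All other contributions are nonnegative. Hence

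$$\sum_j\beta_j\big(|\hat u_j(0)|^2+|\hat u_j(Y)|^2\big)\le\sum_j\frac{|c_j\hat u_j(0)|}{|p|}\le\sum_j\Big(\beta_j|\hat u_j(0)|^2+\frac{|c_j|^2}{4|p|^2\beta_j}\Big).$$

The matrix $2|p|\sqrt{\beta_i\beta_j}\,G_{ij}$ is therefore a contraction, and

$$|D_J(p)|\le\prod_{j\le J}\frac{|p_j/p|}{\mathrm{Re}(p_j/p)}\,e^{Y\,\mathrm{Im}\,p_j}. \tag{23}$$

Put $r=2\sqrt{\Delta_J}=O(1/L)$, and consider the first quadrant of $p$ with the disc $|p|\le r$ removed. In this region the prefactor in Eq. (23) is bounded, and $\ln|D_J|$ grows at most linearly with $|p|$. On the boundary:

- $\ln|D_J|\le0$ on the real ray, by Eq. (23).
- $\ln|D_J|\le C$ on the imaginary ray, by Eq. (13).
- $\ln|D_J|\le C+CYr$ on the arc, by Eq. (23).

The harmonic function $\arg[(p^2-r^2)/(p^2+r^2)]$ vanishes on both rays and equals $\pi/2$ on the arc. The Phragmén–Lindelöf principle applies in a quadrant to any growth of order below two. It gives

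$$\ln|D_J(p)|\le C+CYr\,\arg\frac{p^2-r^2}{p^2+r^2}\le C+\frac{CYr^3}{|p|^2}\qquad(|p|\ge2r). \tag{24}$$

The product $Yr^3$ stays bounded, because the mean free path scales as $L^3$. Together with the symmetry $D_J(-p^*)=D_J(p)^*$, this bounds $D_J$ uniformly in $L$ in the upper half-plane outside any fixed neighborhood of $p=0$. For $J=1$ the arc is absent, and the same argument gives $|D_1|\le1$.

From any sequence $L\to\infty$ choose a subsequence along which Eq. (22) holds almost surely for a countable dense set of $\kappa$. By Vitali's theorem, $D_J$ then converges throughout the upper half-plane to a nonrandom analytic function.

Call the limit $F_\tau$ for $J=1$. By Eq. (22) and the identity theorem, $F_\tau=(F_{\tau/l})^l$ for every positive integer $l$. The order of any zero of $F_\tau$ would be divisible by every $l$, so there are no zeros. Thus $F_\tau=e^{-\tau w(p)}$, with $w$ analytic and $\mathrm{Re}\,w\ge0$.

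The function $a(p)=-ip\,w(p)/\pi^2$ is the required continuation. It has boundary values almost everywhere because $\mathrm{Re}\,w\ge0$. For general $J$, the identity theorem shows that the limit is $\exp(-\tau w\sum_{j\le J}j^2)$.

Now take a half-disc whose diameter lies in $p>0$ and contains the support of $f$. The boundary values of $D_J$ are uniformly bounded. Any weak-* limit of them has the limiting analytic function as its Poisson integral, so it coincides with the boundary value of that function. Since the original sequence was arbitrary, this proves Eq. (8).

It remains to pass from determinants to probabilities. For real $p$, let $\lambda_1\ge\dots\ge\lambda_n$ be the singular values of $(t_{ij})_{i,j\le n}$. Then $T_n=\sum\lambda_j^2$. A minor of order $J$ cannot exceed the product of the $J$ largest singular values, so $\lambda_1\cdots\lambda_J\ge|D_J|$.

Choose constants $b_1\ge\dots\ge b_n>0$ and put $b_{n+1}=0$. The inequality $\lambda^2\ge b[1+\ln(\lambda^2/b)]$ and summation by parts give

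$$T_n\ge\Xi_b\equiv\sum_{j\le n}b_j(1-\ln b_j)+\sum_{J\le n}(b_J-b_{J+1})\ln|D_J|^2. \tag{25}$$

The function $\max(\Xi_b,0)$ is subharmonic and uniformly bounded in the half-disc. It is therefore at most the Poisson integral of $T_n$ over the diameter, plus a constant times the harmonic measure of the arc.

Let $T_\infty$ be any weak-* limit of $T_n$, which exists because $0\le T_n\le n$. Pass to this limit at an interior point, and then let the point approach the diameter. By Fatou's theorem, for almost all $p$ and all rational $b_j$,

$$T_\infty(p)\ge\sum_{j\le n}b_j\big(1-\ln b_j+\ln P_j\big).$$

Since $P_j$ does not increase with $j$, we may let $b_j\to P_j$. This gives $T_\infty\ge\sum_{j\le n}P_j$. Averaging over the walls with Fatou's lemma proves Eq. (10).

## V. Transport Along Films and Channels

At any fixed temperature above zero, the Fermi function $n_F(k)$ supplies the energy average. Transmission into modes omitted from $T_n$ can only increase the current. The Landauer formula and Eq. (10), with $n\to\infty$, give for the mean conductance of a channel

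$$\liminf\,\langle\mathcal G\rangle\ge\frac{e^2}{\pi\hbar}\int_0^\infty dk\Big(-\frac{\partial n_F}{\partial k}\Big)\sum_{j=1}^\infty e^{-j^2Y/\mathcal L_1}. \tag{26}$$

For a film we also integrate over $dq_z/2\pi$ and use Fatou's lemma in $\theta$. The conductance per unit width obeys

$$\liminf\frac{\langle\mathcal G\rangle}{W}\ge\frac{e^2}{\pi\hbar}\int_0^\infty\frac{k\,dk}{2\pi}\Big(-\frac{\partial n_F}{\partial k}\Big)\int_{-\pi/2}^{\pi/2}\cos\theta\,d\theta\sum_j e^{-j^2Y/(\mathcal L_1\cos\theta)}. \tag{27}$$

In geometry (c) the sum contains only $j=1$.

Suppose that the gas is degenerate, and that $\mathcal L_1$ is isotropic and nearly constant over the thermal window. Keep the term $j=1$, apply Jensen's inequality to the angular integral, and take $Y=2\mathcal L_1/\pi$. The sheet conductivity on this scale then satisfies

$$\sigma=\frac{Y\langle\mathcal G\rangle}{W}\ge0.07\,\frac{e^2}{\pi\hbar}\,k_F\mathcal L_1.$$

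The Drude sum over levels has the same form, with the coefficient $\pi^2/12$. The growth of the sheet conductivity as $L^3$, known for weak roughness [4], thus holds as a lower bound for any roughness.

Our derivation also limits how strongly a wall can scatter. The function $w$ has a nonnegative real part, and on the imaginary axis it is real with $\kappa w\le2\pi^2h$. Its Herglotz representation is therefore equivalent to

$$a(p)=a_0+\int_0^\infty\frac{p^2\,d\nu(p')}{p^2-p'^2},\qquad \nu\ge0,\quad a_0\ge0. \tag{28}$$

Here $a_0=a(i0)$, and the total mass of $\nu$ is $a_\infty-a_0$, where $a_\infty=a(i\infty)\le2h$. Almost everywhere $|\mathrm{Im}\,a|=(\pi/2)\,p\,d\nu/dp$. We obtain a sum rule of the type known for absorbers [12]:

$$\int_0^\infty\frac{dk}{\mathcal L_j}\le\frac{\pi^3j^2(a_\infty-a_0)}{L^3}\le\frac{2\pi^3j^2h}{L^3}. \tag{29}$$

The perturbative growth of the scattering rate as the square of the height must therefore saturate. The integrated rate can grow at most linearly with $h$.

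## VI. Summary and Discussion

We have obtained the mean free paths of the low quantum levels in a thick channel or film for walls of any bounded height and any shape. Equation (9) extends the expression through the correlation function [1] to all orders in the roughness. The whole effect of the walls is contained in the displacement $a(p)$, which is fixed by the single-wall problem (6). Equations (8) and (10) include all multiple scattering and interference, and require no decay of correlations beyond ergodicity.

Two consequences are independent of the shape of the walls. First, the displacements of the two walls simply add, even if the walls are identical. Second, roughness of a fixed height, however large compared with the wavelength, does not limit the mean free path to the thickness once the film is thick enough.

The results have the following limitations.

- They are asymptotic in $L$ and averaged over energy. They give no rate of convergence and do not describe the saw teeth found in Ref. [1] at zero temperature.
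- The conductance is bounded only from below. Our assumptions admit periodic walls, along which Bloch waves propagate freely, so a matching upper bound would need further assumptions.
- For $j>1$ the exact limit concerns the determinants, not the individual amplitudes.
- For walls that are random in both directions, only the lowest level is covered. This level accounts for the fraction $6/\pi^2$ of the Drude sum.

## Appendix. Weak Roughness

We compare Eq. (9) with perturbation theory by a formal expansion in the height. Nothing above depends on this expansion.

Let the wall be $x=h_\alpha+\xi_\alpha(y,z)$, where $\xi_\alpha$ has zero mean and power spectrum $\zeta_{\alpha\alpha}(\mathbf Q)$. The first-order solution $v^{(1)}$ of Eq. (6) has Fourier components $\xi_\alpha(\mathbf Q)e^{-\gamma(x-h_\alpha)}$. The second-order solution has the boundary value $-\xi_\alpha\partial_xv^{(1)}$. Averaging gives

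$$a_\alpha=h_\alpha+\int\frac{d^2Q}{(2\pi)^2}\,\zeta_{\alpha\alpha}(\mathbf Q)\,\gamma,\qquad \gamma^2=(\mathbf q+\mathbf Q)^2-k^2. \tag{A1}$$

For real $p>0$, $\gamma=-i\sqrt{k^2-q'^2}$ when $\mathbf q'=\mathbf q+\mathbf Q$ satisfies $q'<k$, and $\gamma$ is real otherwise. With $\zeta=\zeta_{11}+\zeta_{22}$, Eq. (9) becomes

$$\frac1{\mathcal L_j}=\frac{2\pi^2j^2}{kL^3}\int_{q'<k}\frac{d^2q'}{(2\pi)^2}\,\zeta(\mathbf q'-\mathbf q)\sqrt{k^2-q'^2}. \tag{A2}$$

The interlevel transition rates of Refs. [1,6] lead to the same expression, including the prefactor, when the sum over final levels is replaced by an integral. The interwall term of Ref. [6] alternates in sign and drops out of this sum, in agreement with $a=a_1+a_2$. The on-level gradient term of Ref. [1], which is already absent from Ref. [6], has no counterpart here.

For short-range correlations with height $\ell$ and radius $R$, $\zeta=2\pi\ell^2R^2$, and Eq. (A2) gives

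$$\mathcal L_j=\frac{3L^3}{2\pi^2j^2k^2\ell^2R^2}.$$
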